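\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\aff}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Kustin--Miller unprojection from one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unprojection starts from a Gorenstein scheme $X$ and a Gorenstein subscheme
$D$ of codimension~1, and passes to the graph $Y$ of a rational function
with poles on $D$. The theorem of Kustin and Miller, in the general form due
to Papadakis and Reid, says that $Y$ is again Gorenstein. We prove it by
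dualising one short exact sequence, which expresses the fact that $Y$ and
$D\times\aff^1$ have isomorphic ideals in $X\times\aff^1$. This treats all
points of $Y$ together. It needs no free resolutions or links, no passage to
a hyperplane section, and no extension of the residue field.

Section~\ref{sec:appl} gives an example and reads off the numerical
invariants of the graded case from the same sequence.
\end{abstract}

\section{The theorem}

We work in the setting of Papadakis and Reid \cite{PR}. Thus $(R,\fm)$ is a
Gorenstein local ring, $X=\Spec R$, and $I\subset R$ is an ideal of
codimension~1 for which $D=\Spec R/I$ is Gorenstein. Rings are Noetherian,
and a ring is called Gorenstein if all its localisations at primes are.

We use the textbook characterisation of Gorenstein rings by duality. If $B$
is a Gorenstein local ring and $A$ a nonzero quotient ring, then
\begin{equation}\label{eq:crit}
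 \begin{array}{c}
 A\text{ is Gorenstein}\\ \text{of dimension }\dim B-1
 \end{array}
 \iff
 \begin{cases}
 \Ext^q_B(A,B)=0\text{ for }q\ne1,\\
 \Ext^1_B(A,B)\text{ is cyclic.}
 \end{cases}
\end{equation}
Indeed, the vanishing says that $A$ is Cohen--Macaulay of codimension~1, and
$\Ext^1_B(A,B)$ is then its canonical module $\omega_A$. This is a faithful
module, so is cyclic exactly when $\omega_A\cong A$, that is, when $A$ is
Gorenstein (Bruns and Herzog \cite{BH}, 3.5.11, 3.3.7 and 3.3.11). We also
use that a polynomial ring over a Gorenstein ring is Gorenstein (see
Matsumura \cite{M}, Theorem~23.4). After the proof we show how to do without
both this fact and the implication $\Leftarrow$ of \eqref{eq:crit}.

Write $i\colon I\to R$ for the inclusion. Dualising $0\to I\to R\to R/I\to0$
and using \eqref{eq:crit} gives
\begin{equation}\label{eq:van}
 \Ext^q_R(I,R)=0\quad\text{for }q\ge1,
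\end{equation}
together with the adjunction sequence
\begin{equation}\label{eq:adj}
 0\to R\xrightarrow{\,1\mapsto i\,}\Hom_R(I,R)\to\omega_D\to0,
 \quad\text{where }\omega_D\cong R/I.
\end{equation}
Since $R$ is Cohen--Macaulay and $I$ has codimension~1, we can fix a
non-zerodivisor $w\in I$.

\begin{lemma}[compare \cite{PR}, Lemma~1.1]\label{lem:s}
There is a map $s\colon I\to R$ such that $i$ and $s$ generate
$\Hom_R(I,R)$. It can be chosen to be injective.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, any lift $s_0$ of a generator of $\omega_D$ has the first
property, and so does $s_n=s_0+w^ni$ for $n\ge1$. For $1\le m<n$, the
difference $s_m(w)-s_n(w)=w^{m+1}(1-w^{n-m})$ is a non-zerodivisor. Hence
each of the finitely many associated primes of $R$ contains $s_n(w)$ for at
most one $n\ge1$, and some $s_n(w)$ is a non-zerodivisor. This $s_n$ is
injective, because $ws_n(f)=fs_n(w)$ for $f\in I$.
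\end{proof}

\begin{defn}\label{def:un}
Suppose that $i$ and $s$ generate $\Hom_R(I,R)$. Let $B=R[S]$ be the
polynomial ring in one variable, and set
\[
 K=\bigl(Sf-s(f)\bigm|f\in I\bigr)\subset B
 \quad\text{and}\quad A=B/K.
\]
We call $A$ the \emph{unprojection ring} and $Y=\Spec A\subset X\times\aff^1$
the \emph{unprojection} of $D$ in $X$.
\end{defn}

\begin{rem}
For injective $s$, this is the ring $\mathcal O_X[s]$ of \cite{PR},
Definition~1.2, once $\omega_X$ is identified with $R$. The injectivity in
Lemma~\ref{lem:s} matters only for the second assertion of the theorem. We
allow $I$ to be principal.
\end{rem}

\begin{theorem}[Kustin and Miller \cite{KM}; Papadakis and Reid \cite{PR},
Theorem~1.5]\label{thm:KM}
The unprojection ring $A$ is Gorenstein. If $s$ is injective, the class of
$S$ is a non-zerodivisor of $A$.
\end{theorem}

\paragraph{Step 1 -- the sequence}
Let $I[S]=I\otimes_RB$ be the ideal of polynomials with coefficients in $I$.
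Extend $i$ and $s$ coefficientwise to $B$-linear maps $I[S]\to B$, and put
\[
 \varphi=Si-s\colon I[S]\to B.
\]
The image of $\varphi$ is $K$, since $I$ generates $I[S]$. If $h\ne0$ has
leading term $fS^d$, then $\varphi(h)$ has leading term $fS^{d+1}$. So
$\varphi$ is injective, and we have an exact sequence
\begin{equation}\label{eq:main}
 0\to I[S]\xrightarrow{\ \varphi\ }B\to A\to0.
\end{equation}

Suppose that $s$ is injective and $Sb\in K$, say $Sb=\varphi(h)$. Constant
terms give $s(h(0))=0$, so $h=Sh'$ with $h'\in I[S]$, and
$b=\varphi(h')\in K$. This proves the second assertion.

\paragraph{Step 2 -- its dual}
Since $B$ is flat over $R$,
\[
 \Ext^q_B(I[S],B)=\Ext^q_R(I,R)\otimes_RB.
\]
For $q\ge1$ this is zero by \eqref{eq:van}. For $q=0$ it is a module $H$
generated by $i$ and $s$, and therefore also by $i$ and $\varphi$. Applying
$\Hom_B(-,B)$ to \eqref{eq:main} thus shows that $\Ext^q_B(A,B)=0$ for
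$q\ge2$, and that
\[
 \Ext^1_B(A,B)=H/B\varphi\quad\text{is generated by the class of }i.
\]
Also $\Hom_B(A,B)=0$, because $K$ contains the non-zerodivisor $wS-s(w)$.
These statements survive localisation at any prime $\fn\supset K$ of the
Gorenstein ring $B$, so $A_\fn$ is Gorenstein by \eqref{eq:crit}.
Theorem~\ref{thm:KM} is proved. \qed

\paragraph{Alternative end to Step 2}
The last appeal to \eqref{eq:crit}, and to the Gorenstein property of $B$,
can be replaced by writing down a finite injective resolution of $A$. The
whole proof then rests on the adjunction formula for $D\subset X$ and the
definition of a Gorenstein ring.

(a) The cyclic $A$-module $H/B\varphi$ is free of rank~1. For if
$bi=c\varphi$ with $b,c\in B$, then $cs\in Bi$, so $c\in I[S]$ by
\eqref{eq:adj} tensored with $B$. Evaluating at $w$ gives
$bw=c\varphi(w)=\varphi(c)w$, whence $b=\varphi(c)\in K$.

(b) Let $n$ be the injective dimension of $R$. As $R$ is Noetherian, the free
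$R$-module $B$ also has injective dimension $n$ over $R$. Any $B$-module $M$
fits in the exact sequence
\[
 0\to B\otimes_RM\xrightarrow{\,S\otimes1-1\otimes S\,}B\otimes_RM\to M\to0,
\]
and $\Ext^q_B(B\otimes_RM,B)=\Ext^q_R(M,B)=0$ for $q>n$. Hence
$\Ext^q_B(M,B)=0$ for $q>n+1$, and $B$ has an injective resolution
$E^0\to\dots\to E^{n+1}$ over itself.

(c) The $A$-modules $F^q=\Hom_B(A,E^q)$ are injective. By (a) and the
vanishing in Step~2, the only cohomology of the complex $F^\bullet$ is $A$,
in degree~1. In particular, the injective module $F^0$ embeds in $F^1$, so is
a direct summand. Therefore
\[
 0\to A\to F^1/F^0\to F^2\to\dots\to F^{n+1}\to0
\]
is an injective resolution, and $A$ is Gorenstein.

\subsection*{The earlier arguments}

Kustin and Miller \cite{KM} assume that $R$ and $R/I$ have finite free
resolutions over an ambient ring, and assemble these into a resolution of
$A$. In \cite{KM2} they interpret the construction by linkage. Their method
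yields the syzygies of $A$, which we do not compute.

Papadakis and Reid \cite{PR} removed the ambient ring, and the formulation of
the theorem by means of \eqref{eq:adj} is theirs. So is the device of
exchanging the roles of two generators of $\Hom_R(I,R)$: their Steps~2--3 use
the isomorphism $s\colon I\to J=s(I)$ in this way to show that
$N=\Spec R/J$ is Gorenstein. Our argument with constant terms is a condensed
form of their Step~1. However, $N$ is the hyperplane section $S=0$ of $Y$,
and only controls $Y$ at points of that section. To reach the other points,
their Step~4 translates $S$ and restores the injectivity of $s$. Their Step~5
then takes a splitting field for the point, lifts it to a finite flat
extension of $R$, and carries the Gorenstein property up this extension and
back down.

The simplification here is to apply their device to $Si-s$ on
$X\times\aff^1$, in place of $s$ on $X$. This map is injective for every $s$,
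and its cokernel is the unprojection ring itself. So $N$ does not enter, and
nothing corresponds to their Steps~4--5.

A sequence of the form \eqref{eq:main} appears in G\"unt\"urk\"un and Nagel
\cite{GN}, Theorem~4.1, for perfect graded ideals and with a homogeneous
element in place of $S$; they read it as an elementary biliaison. There it
comes after the Gorenstein property, which is proved by two links and mapping
cones of resolutions (their Theorem~3.1), and its exactness is deduced from
Hilbert functions. We go in the opposite direction. Dualising such a sequence
is also the classical way to show that a canonical ideal has Gorenstein
quotient (\cite{BH}, 3.3.18). Finally, the calculation in (a) is that of
Papadakis \cite{P}, Lemma~5.1, and his proof of Theorem~5.3 there considers
leading coefficients of elements of $K$ for another purpose; (b) and (c) are
standard change of rings arguments.

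\section{Applications}\label{sec:appl}

The facts in this section are known, and serve to illustrate the method.

\subsection{The hyperplane section}
Suppose that $s$ is injective and $J=s(I)\ne R$. Then $K$ is contained in
$\fn=(\fm,S)$, and Step~2 shows that $A_\fn$ is Gorenstein of dimension
$\dim B_\fn-1=\dim R$. Its quotient by the non-zerodivisor $S$ is $R/J$. Thus
$N$ is Gorenstein of codimension~1 in $X$, and in particular has no embedded
primes. This recovers \cite{PR}, Lemma~1.4 and Steps~2--3 as consequences of
the theorem.

\subsection{Example: a real node}
The following is a real form of the nodal curve of \cite{PR}, 2.2. Take $R$
to be the local ring of $\mathbb R[x,y]/(x^2+y^2)$ at the origin, with
$I=(x,y)$ and $s=x/y$. Then $K=(Sy-x,\,Sx+y)$, so $A$ is a localisation of
\[
 \mathbb R[y,S]\big/\bigl(y(S^2+1)\bigr).
\]
The only singular point of $Y$ is $y=S^2+1=0$. It has residue field
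$\mathbb C$, so lies on no section $S=a$ with $a\in R$. An argument by such
sections must extend the residue field to reach it, whereas Step~2 treats it
like any other point.

\subsection{The graded case}
Let $R$ be a positively graded Gorenstein algebra over a field, and $I$ a
homogeneous ideal of codimension~1 with $R/I$ Gorenstein. Write
$\omega_R=R(k_X)$ and $\omega_{R/I}=(R/I)(k_D)$, and suppose that
$d=k_X-k_D>0$. The last term of \eqref{eq:adj} is now $(R/I)(-d)$, so we can
take $s$ and $S$ of degree $d$. Steps~1--2 and (a) do not use that $R$ is
local, so $A$ is Gorenstein, whether or not this $s$ is injective. With its
grading, \eqref{eq:main} reads
\[
 0\to I[S](-d)\to B\to A\to0.
\]
Hence $\Ext^1_B(A,B)\cong A(d)$, and since $\omega_B=B(k_X-d)$, we get
$\omega_A\cong A(k_X)$. Taking Hilbert series gives
\[
 P_A(t)=\frac{P_R(t)-t^d\bigl(P_R(t)-P_{R/I}(t)\bigr)}{1-t^d}
 =P_R(t)+\frac{t^d}{1-t^d}\,P_{R/I}(t),
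\]
the formula set as an exercise in \cite{PR}, Section~2.

\begin{thebibliography}{KM2}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
Cambridge Studies in Advanced Mathematics 39, Cambridge University Press,
1993.

\bibitem[GN]{GN} S. G\"unt\"urk\"un and U. Nagel, Constructing homogeneous
Gorenstein ideals, arXiv:1311.0327.

\bibitem[KM]{KM} A. Kustin and M. Miller, Constructing big Gorenstein ideals
from small ones, J. Algebra \textbf{85} (1983), 303--322.

\bibitem[KM2]{KM2} A. Kustin and M. Miller, Deformation and linkage of
Gorenstein algebras, Trans. Amer. Math. Soc. \textbf{284} (1984), 501--534.

\bibitem[M]{M} H. Matsumura, \emph{Commutative ring theory}, Cambridge
Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem[P]{P} S. A. Papadakis, Towards a general theory of unprojection,
arXiv:math/0608158.

\bibitem[PR]{PR} S. A. Papadakis and M. Reid, Kustin--Miller unprojection
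without complexes, J. Algebraic Geom. \textbf{13} (2004), 563--577;
arXiv:math/0011094.

\end{thebibliography}

\end{document}
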